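# BPS preons and higher order corrections in M Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of classical $D=11$ supergravity with 30 or 31 Killing spinors are maximally supersymmetric. It has been suggested that higher derivative corrections could evade this result. We show that they do not, to all orders in the derivative expansion. In any covariant, locally supersymmetric correction of the theory, a perturbative solution with more Killing spinors than the classical submaximal number has vanishing corrected generalized curvature. In particular, no such solution preserves exactly 30 or 31 supersymmetries, whatever its topology. The last statement also holds in the Type II theories, and in Type IIB we obtain the sharp submaximal number, 28. The explicit form of the corrections is not needed.

## 1 Introduction

The M Theory superalgebra admits BPS states preserving any number $N\le32$ of supersymmetries [2]. Those with $N=31$, the BPS preons, may be regarded as constituents of all the others [3]. It is natural to ask whether preons are described by supergravity solutions, since the $SL(32,\mathbb R)$ generalized holonomy [4] does not forbid this. In Varela's thesis [1] (see also [5]), the generalized curvature of a preonic configuration was determined and shown to solve the equations of Chern–Simons supergravity. The question was left open for standard supergravity. The thesis ends by pointing to stringy and M-theoretical corrections as a possible way to obtain preons in ten and eleven dimensions.

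Much is now known about the classical theories. Preons are absent from Type IIB [6], Type IIA [7] and $D=11$ supergravity [8]. Moreover, $N\ge30$ implies maximal supersymmetry in $D=11$ [9]. So does $N\ge29$ in Type IIB [10], where $N=28$ is attained [11]. Let $N_{\rm cl}$ be the largest number below 32 of Killing spinors of a simply connected classical $D=11$ solution. By [9] and the plane wave of [12],

$$26\le N_{\rm cl}\le 29 . \tag{1.1}$$

See [13] for recent progress under restrictions on the four-form.

These theorems rely on the detailed form of the two-derivative equations, and the corrected problem has remained open [7, 14]. The non-renormalization of the $AdS\times S$ vacua [15] does not settle it. Another solution might agree with one of these vacua, or with flat space, at leading order and lose one supersymmetry at a higher order. A direct computation cannot settle it either, since only the first corrections are available (see [16]).

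Here we solve the problem for the corrected theories and perturbative solutions defined in section 2. Our main result is the following.

*In any corrected $D=11$ supergravity, a perturbative solution with $N>N_{\rm cl}$ Killing spinors has vanishing corrected generalized curvature, and so is locally maximally supersymmetric to all orders. If $N\ge30$, then $N=32$ for any spacetime topology.*

Thus the corrections cannot narrow the supersymmetry gap, whichever value in (1.1) is the true one. In ten dimensions we obtain a similar statement.

*In any corrected massless IIA or IIB supergravity, $N\ge30$ implies $N=32$. In Type IIB, $N\ge29$ implies local maximal supersymmetry.*

The proof uses the Killing superalgebra [17], the homogeneity theorem [18] and an algebraic description of highly supersymmetric backgrounds close to that of [19]. Isotropy algebras were used in [20] to rederive the classical $N=31$ theorem. Our main step is to extract from a corrected solution a *curved* classical one, together with a subalgebra of its Killing superalgebra with exactly $N$ odd generators. This is done by a rescaling, in the spirit of limits of spacetimes [21].

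The plan of the paper is as follows. Section 2 describes the corrected theories, and section 3 constructs the classical limit. Section 4 shows that the only proper subalgebras that can arise have 28 odd generators. Section 5 deduces the absence of preons and disposes of that remaining case. Section 6 treats the Type II theories, and section 7 contains our conclusions.

## 2 Eleven-dimensional supergravity with corrections

### 2.1 The classical theory

Let $V=\mathbb R^{1,10}$, with mostly plus metric, and let $S=\mathbb R^{32}$ be the spinor module, with invariant symplectic form $(\,,)$. Vectors and forms act on $S$ by Clifford multiplication, and $so(V)$ is identified with $\Lambda^2V$. The bosonic equations, collectively denoted $E_0=0$, are

$$\mathrm{Ric}_{MN}=\tfrac1{12}\Big(F_{MPQR}F_N{}^{PQR}-\tfrac1{12}g_{MN}F_{PQRS}F^{PQRS}\Big),\qquad d{*F}+\tfrac12F\wedge F=0,\qquad dF=0 . \tag{2.1}$$

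The Killing spinor equation is

$$\nabla_v\epsilon=\beta_v\epsilon,\qquad \beta_v=\tfrac1{24}(3Fv-vF). \tag{2.2}$$

Write $K_0^M(\epsilon,\epsilon')=(\epsilon,\Gamma^M\epsilon')$. We shall use two known results.

- **(C1)** If $S'\subset S$ and $\dim S'>16$, then $K_0(S',S')$ spans $V$ [18].
- **(C2)** A solution with 32 Killing spinors is locally Minkowski space with $F=0$, or one of $AdS_4\times S^7$, $AdS_7\times S^4$ and the Kowalski-Glikman wave. In the three curved cases $F$ is nonzero and decomposable [23].

### 2.2 The corrected theory

Give weight one to $F$ and $\nabla$, and weight two to the Riemann tensor $R$. The collection of tensors $\nabla^kR,\nabla^kF$, $k\ge0$, will be called the *jet*. A *covariant* expression is a $Spin(1,10)$-equivariant polynomial in the jet, possibly also containing covariant derivatives of spinor arguments.

A *corrected theory* consists of three formal series in a length $\ell$,

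$$E=E_0+\sum_{n\ge1}\ell^nE_n,\qquad \mathcal D=\nabla-\beta-\sum_{n\ge1}\ell^n\Delta_n,\qquad K=K_0+\sum_{n\ge1}\ell^nK_n . \tag{2.3}$$

They are the bosonic equations, the gravitino variation $\delta\psi=\mathcal D\epsilon$, and a vector bilinear in two spinors. The terms $E_n,\Delta_n,K_n$ are covariant, of weights $n+2$, $n+1$ and $n$, as dimensional analysis dictates. We require

$$E=0,\quad \mathcal D\epsilon=\mathcal D\epsilon'=0\quad\Longrightarrow\quad \mathcal L_{K(\epsilon,\epsilon')}g=0,\quad \mathcal L_{K(\epsilon,\epsilon')}F=0 . \tag{2.4}$$

Condition (2.4) is the only consequence of local supersymmetry that will be used. On shell, two supersymmetry transformations close on a diffeomorphism along $K$, together with Lorentz, gauge and supersymmetry transformations. If the gravitino and both its variations vanish, the commutator vanishes on the bosonic fields, which gives (2.4).

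The operators $\Delta_n$ may differentiate $\epsilon$, but such terms can be removed. Any $\Delta_n$ can be written as $P\circ(\nabla-\beta)+C$, with $P$ covariant and $C$ covariant of order zero. Multiplying $\mathcal D$ on the left by the invertible operator $1+\ell^nP$ replaces $\Delta_n$ by $C$ and leaves the lower orders unchanged. By induction, the Killing spinor equation is equivalent to

$$\nabla\epsilon=B\epsilon,\qquad B=\beta+\sum_{n\ge1}\ell^nB_n , \tag{2.5}$$

where $B_n$ is a covariant $\mathrm{End}(S)$-valued one-form of weight $n+1$. The curvature $\mathcal R$ of $\nabla-B$ is the *corrected generalized curvature*. Using (2.5), we also regard $K$ and $\nabla K$ as algebraic in their spinor arguments.

### 2.3 Perturbative solutions

Set $\ell=t^r$, with $r$ any positive integer, so that fractional powers of $\ell$ are allowed. A *perturbative solution* on a connected spin manifold is a vielbein and a four-form satisfying $E=0$. Both are formal power series in $t$ with smooth coefficients, and the leading vielbein is invertible. Killing spinors are power series solving (2.5).

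The leading terms of Killing spinors solve (2.2). Let $N$ be the dimension of the space that they span, and choose $N$ Killing spinors with independent leading terms. These are independent at every point. Subtracting leading terms and dividing by $t$ repeatedly shows that they form a basis of all Killing spinors over $\mathbb R[[t]]$. Thus $N$ is the number of preserved supersymmetries.

## 3 Killing spinors, homogeneity and the classical limit

If the leading order of a solution is flat, it carries no useful information, and one must look at the scale where curvature first appears. For $N>16$ this can be done algebraically, at a single point.

### 3.1 Algebraic description of a solution

Let $\mathbb P=\bigcup_m\mathbb R((t^{1/m}))$ be the real closed field of Puiseux series, and let $\operatorname{val}$ denote the lowest exponent of $t$. A tensor $T$ over $\mathbb P$ is *integral* if $\operatorname{val}T\ge0$, and then $\bar T$ denotes its value at $t=0$. Each construction below takes place over a single $\mathbb R((t^{1/m}))$, and series are summed $t$-adically.

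The *limit* $\bar W$ of a $\mathbb P$-subspace $W$ consists of the values at $t=0$ of its integral vectors. Gaussian elimination with pivots of least valuation gives $\dim_{\mathbb R}\bar W=\dim_{\mathbb P}W$. If $W$ is invariant under a constant Lie algebra, so is $\bar W$.

Fix a perturbative solution with $N>16$, a point $p$ and an orthonormal frame there. Let $S'$ be the $\mathbb P$-span of the values of the Killing spinors at $p$. To a vector field $\xi$ preserving $g$ and $F$, assign the pair $(v,A)=(\xi,-\nabla\xi)|_p$, so that $\mathcal L_\xi=\nabla_v+A$ at $p$. Let $\mathfrak k$ be the $\mathbb P$-span of these pairs. The standard identities for Killing vectors turn their Lie bracket into

$$[(v,A),(w,A')]=\big(Aw-A'v,\ [A,A']-R(v,w)\big). \tag{3.1}$$

The elements $(0,A)\in\mathfrak k$ form the isotropy algebra $\mathfrak h$. These data have the following properties.

- **(M1)** $\mathfrak k$ is a Lie algebra under (3.1), and $\mathfrak k=\mathfrak h\oplus\{(v,X_v)\}$ for a linear map $X:V\to so(V)$. The tensors $X,R,F$ are integral, and $\operatorname{val}\ell>0$.
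- **(M2)** $\nabla_vT+A\cdot T=0$ for every $(v,A)\in\mathfrak k$ and every $T$ in the jet.
- **(M3)** $E=0$ and $\mathcal R(v,w)S'=0$.
- **(M4)** $(B_v+A)S'\subset S'$ for $(v,A)\in\mathfrak k$.
- **(M5)** $\big(K(s,s'),-\nabla K(s,s')\big)\in\mathfrak k$ for $s,s'\in S'$.

Indeed, (M5) is (2.4). By (C1), eleven of the bilinears have leading terms forming a basis of $V$. Their matrix is invertible over $\mathbb R[[t]]$, which gives an integral $X$ in (M1). Property (M2) says that $\mathcal L_\xi T=0$, and (M3) contains the integrability condition of (2.5). Finally, (M4) holds because $\mathcal L_\xi$ commutes with $\nabla-B$.

Data satisfying (M1)–(M5), with $R$ having the Riemann symmetries and $\dim S'=N$, will be called a *model of rank $N$*. By (M2), the jet is polynomial in $X,R,F$. It is therefore integral, and all the series above converge. The map $X$ is defined only modulo $\mathfrak h$, and (3.1) gives

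$$X_{Av}\equiv[A,X_v]\pmod{\mathfrak h},\qquad A\in\mathfrak h . \tag{3.2}$$

### 3.2 The classical limit

Because of the weights in (2.3), all the algebraic conditions above are preserved by

$$(X,F,R,\ell)\longmapsto(t^{-\mu}X,\ t^{-\mu}F,\ t^{-2\mu}R,\ t^{\mu}\ell), \tag{3.3}$$

with $\mathfrak h$ and $S'$ unchanged. For $\mu\ge0$ this can only make the corrections smaller.

*Let a model have rank $N>16$ and $(R,F)\neq0$. After a rescaling (3.3) with $\mu\ge0$, the limit of its jet is the jet of a locally homogeneous classical solution with $(\bar R,\bar F)\ne0$, on which $\bar{\mathfrak k}$ acts by symmetries. The $N$-dimensional space $\bar S'$ consists of values of Killing spinors of this solution. In its Killing superalgebra,*

$$[\bar S',\bar S']\subset\bar{\mathfrak k},\qquad [\bar{\mathfrak k},\bar S']\subset\bar S' . \tag{3.4}$$

To prove this, fix a real complement $\mathfrak c$ of $\bar{\mathfrak h}$ in $so(V)$. A basis of $\mathfrak c$, together with lifts to $\mathfrak h$ of a basis of $\bar{\mathfrak h}$, is a basis of the integral elements of $so(V)$. Hence $X$ can be taken integral and $\mathfrak c$-valued. Apply (3.3) with

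$$\mu=\min\big(\operatorname{val}X,\ \operatorname{val}F,\ \tfrac12\operatorname{val}R\big).$$

The result is a model with $(\bar X,\bar F,\bar R)\ne0$. Since $\bar\ell=0$, its limit satisfies the conditions (M1)–(M5) of the classical theory.

Suppose that $\bar F=0$. Then $\beta=0$, and (M5) gives $(K_0(s,s'),0)\in\bar{\mathfrak k}$ for all $s,s'\in\bar S'$. By (C1), $\bar X$ takes values in $\bar{\mathfrak h}\cap\mathfrak c=0$, so $\bar R\ne0$. Thus $(\bar R,\bar F)\neq0$ in all cases.

Now take the local homogeneous space of the pair $(\bar{\mathfrak k},\bar{\mathfrak h})$, with tangent space $V$ at its base point. The Minkowski metric and $\bar F$ are $\bar{\mathfrak h}$-invariant, so they extend to invariant tensors. Let $(v,A+\tau_v)$ be the pair assigned to the Killing vector generated by $(v,A)\in\bar{\mathfrak k}$. The difference $\tau_v\in so(V)$ depends only on $v$, because it vanishes on $\bar{\mathfrak h}$. Comparing the vector parts of (3.1) gives $\tau_vw=\tau_wv$, which forces $\tau=0$. The remaining part of (3.1) then identifies the curvature with $\bar R$, and (M2) identifies the whole jet. By (M3) and homogeneity, this space solves (2.1).

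By (M4), $\bar S'$ is $\bar{\mathfrak h}$-invariant and extends to an invariant subbundle of the spinor bundle. Since $\nabla_v-\beta_v=\mathcal L_\xi-(A+\beta_v)$, (M4) also shows that the classical connection preserves this subbundle. By (M3) the connection is flat on it, so every element of $\bar S'$ extends to a local Killing spinor. Finally, (M5) and (M4) give (3.4). This proves the statement.

If $N>N_{\rm cl}$, the limit must be one of the three curved solutions in (C2).

## 4 Large subalgebras of the Killing superalgebras

In this section all spaces are real. Let $\mathfrak g=\mathfrak g_0\oplus S$ be the Killing superalgebra of a curved solution in (C2). Call $S'\subset S$ *closed* if $[[S',S'],S']\subset S'$.

*A proper closed subspace with $\dim S'\ge27$ has dimension 28. It can occur only in the following cases:*

- *$AdS_4\times S^7$, where the isotropy algebra of $[S',S']$ contains $so(1,3)\oplus\mathfrak g_2$;*
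- *the plane wave, where it contains $(so(3)\oplus su(3))\ltimes(e_-\wedge\mathbb R^9)$.*

Here $V=\mathbb R^{1,1}\oplus\mathbb R^3\oplus\mathbb R^6$, and $e_\pm$ is a null basis of $\mathbb R^{1,1}$ with $e_+\cdot e_-=1$ and $e_-$ along the wave vector. We treat the three backgrounds in turn, with $\operatorname{codim}S'\le5$.

### 4.1 The Freund–Rubin solutions

For $AdS_4\times S^7$ we have $\mathfrak g=osp(8|4)$ and $S=\mathbb R^8\otimes\mathbb R^4$. For each nonzero $s\in\mathbb R^4$, the eight-dimensional space $\mathbb R^8\otimes s$ meets $S'$ in some $a\otimes s\ne0$. The bracket of this element with itself is $|a|^2s\otimes s\in sp(4,\mathbb R)$. Hence $sp(4,\mathbb R)\subset[S',S']$, and $S'=Z\otimes\mathbb R^4$ for some subspace $Z\subset\mathbb R^8$. If $S'$ is proper, then $\dim Z=7$ and $[S',S']=so(7)\oplus sp(4,\mathbb R)$. This $so(7)$ fixes a spinor of $so(8)$, so it acts on $S^7$ with isotropy $\mathfrak g_2$.

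For $AdS_7\times S^4$ we have $\mathfrak g=osp(8^*|4)$, $\mathfrak g_0=so(2,6)\oplus so(5)$ and $S_{\mathbb C}=\mathbb C^8\otimes\mathbb C^4$. Let $Y=(Y_1,Y_2)$ be orthogonal to $[S',S']$ for the nondegenerate invariant form of $\mathfrak g$. Then $\langle Ys,s'\rangle$ vanishes on $S'$, so

$$\operatorname{rank}Y|_S\le2\operatorname{codim}S' . \tag{4.1}$$

The compact element $Y_2$ is diagonalizable on $\mathbb C^4$, with eigenvalues $\pm\lambda_1,\pm\lambda_2$. Suppose that $\lambda_1\ne0$. If $Y_1=0$, the rank is at least 16. Otherwise each of $Y_1\pm\lambda_1$ has rank at least 4, since eigenspaces of $Y_1$ with nonzero eigenvalue are isotropic. Each of $Y_1\pm\lambda_2$ has rank at least 2, so the total is at least 12. Both cases contradict (4.1). Therefore $Y_2=0$, and $so(5)\subset[S',S']$. Real $so(5)$-submodules of $S$ have dimension divisible by 8, so $S'=S$.

### 4.2 The plane wave

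We recall the structure of $\mathfrak g$ from [24]. The odd part is $S=Q\oplus q$, the sum of 16 dynamical and 16 kinematical supercharges. There is an ideal $\mathfrak z\oplus q$, where $\mathfrak z$ is the 19-dimensional Heisenberg algebra, $[\mathfrak z,q]=0$, and $[q,q]$ is the centre. The isotropy algebra is $(so(3)\oplus so(6))\ltimes(e_-\wedge\mathbb R^9)$, with the last summand contained in $\mathfrak z$.

Under $su(2)\oplus su(4)$, both $Q_{\mathbb C}$ and $q_{\mathbb C}$ are $(\mathbf2,\mathbf4)\oplus(\mathbf2,\mathbf4^*)$. The bracket maps $Q\otimes q$ onto $\mathfrak z/\text{centre}=2(\mathbf3,\mathbf1)\oplus2(\mathbf1,\mathbf6)$. The quotient of $\mathfrak g$ by the ideal is $su(2|4)$. In this quotient $Q$ is the space of complex $2\times4$ matrices, and

$$[x,x]=(ixx^\dagger,\,ix^\dagger x),\qquad [[x,x],y]=i(xx^\dagger y-yx^\dagger x). \tag{4.2}$$

Let $Q'$ be the projection of $S'$ to $Q$, and let $q'=S'\cap q$. Their codimensions add up to at most 5. Both are invariant under the subalgebra $\mathfrak l=[Q',Q']$ of $su(2|4)$.

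We first show that $su(2)\subset\mathfrak l$. The annihilator of $\mathfrak l$ consists of the pairs $(L,L')$ of Hermitian matrices, with $\operatorname{tr}L=0$, for which the form

$$\operatorname{tr}x^\dagger(Lx-xL') \tag{4.3}$$

vanishes on $Q'$. Its eight eigenvalues are $\pm\alpha-\lambda_j$, where $\pm\alpha$ and $\lambda_j$ are the eigenvalues of $L$ and $L'$. At most two are positive and at most two negative, because any complex three-plane meets $Q'$. If $\alpha\ne0$, this forces $(\lambda_j)=(\alpha,\alpha,-\alpha,-\alpha)$.

Suppose that the annihilator has an element with $L\ne0$. Such elements are dense in it, so $L'^2=\frac12\operatorname{tr}L^2$ holds throughout. The map $(L,L')\mapsto L$ is then injective, and the annihilator has dimension at most 3. Proper subalgebras of $su(4)$ have codimension at least 5, so $su(4)\subset\mathfrak l$. This makes $L'$ scalar, a contradiction. Thus $L=0$ always, and $su(2)\subset\mathfrak l$.

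It follows that $\dim Q'$ and $\dim q'$ are multiples of 4. If $Q'=Q$, then $su(4)\subset\mathfrak l$, so $\dim q'$ is a multiple of 8 and $S'=S$. Otherwise $\operatorname{codim}Q'=4$ and $q'=q$, so $\dim S'=28$.

In the latter case, the Euclidean complement of $Q'$ is $\mathfrak l$-invariant and is the real span of $SU(2)z$ for some matrix $z$. Write matrices in $2\times2$ blocks, $x=(x_1,x_2)$, and rotate so that $z=(z_1,0)$. Then $x_2$ is arbitrary for $x\in Q'$, while $x_1$ ranges over a four-dimensional space. The second block of $[[x,x],z]$ is $-iz_1x_1^\dagger x_2$, and it must vanish. Hence $z_1$ is singular, $z$ has rank one, and

$$Q'=\{x:\ xv=0\}$$

for some nonzero $v\in\mathbb C^4$. This is the odd part of $su(2|3)$, so $\mathfrak l\supset su(2)\oplus su(3)$.

Finally, the surjection $Q_{\mathbb C}\otimes q_{\mathbb C}\to\mathfrak z_{\mathbb C}/\text{centre}$ is the direct sum of the contractions $(\mathbf2,\mathbf4)\otimes(\mathbf2,\mathbf4^*)\to(\mathbf3,\mathbf1)$ and $(\mathbf2,\mathbf4)\otimes(\mathbf2,\mathbf4)\to(\mathbf1,\mathbf6)$ and their conjugates. Each remains surjective when the first $\mathbf4$ is replaced by a hyperplane. Therefore $\mathfrak z\subset[S',S']$, which gives the stated isotropy and completes the proof.

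This 28-supercharge wave superalgebra was proposed in [22]. A classical plane wave realizing it was sought, and excluded, in section 7 of [9].

## 5 Generalized holonomy of the corrected solutions

### 5.1 The absence of preons

Consider a perturbative solution with $N>N_{\rm cl}$. If $(R,F)\ne0$ at some point, section 3.2 provides a closed subspace of dimension $N\ge27$. By section 4, $N=28$ or $N=32$.

If instead $R=F=0$ everywhere, then $B=0$ and $K=K_0$. The bilinears are parallel and span the tangent spaces. Clifford multiplication by a pair of them preserves parallel spinors, so $S'$ is a module for the even Clifford algebra. Hence $N=32$.

By (1.1), this proves that *$N\ge30$ implies $N=32$, for any topology.*

It remains to prove that $\mathcal R=0$ when $N=28>N_{\rm cl}$. At a point where $R=F=0$, the jet vanishes by (M2), and so does $\mathcal R$. At any other point we use the following observation.

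*If the jet of a model of rank 28 is $so(6)$-invariant, then $\mathcal R=0$.*

Indeed, by covariance the common kernel of the operators $\mathcal R(v,w)$ is then an $so(6)$-submodule containing $S'$. Its dimension is a multiple of 8, so it is 32. In particular, we are done whenever $so(6)\subset\mathfrak h$. Note that rescalings and changes of frame do not affect the vanishing of $\mathcal R$.

### 5.2 The isotropy algebra for $N=28$

Rescale as in section 3.2. Any semisimple subalgebra $\mathfrak s\subset\bar{\mathfrak h}$ can be placed inside $\mathfrak h$ by a change of frame that is the identity at $t=0$. To see this, rename $t$ so that all exponents are integers. Suppose that, for all $x\in\mathfrak s$, some $x+t^mc(x)+O(t^{m+1})$ lies in $\mathfrak h$, with $m\ge1$. Closure of $\mathfrak h$ makes $c$ a one-cocycle with values in $so(V)/\bar{\mathfrak h}$. By Whitehead's lemma it is removed by a conjugation $\exp(t^mY)$. The successive conjugations converge $t$-adically.

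We claim that, in a suitable frame over $\mathbb P$, either $so(6)\subset\mathfrak h$ or one of the following holds:

$$\mathfrak h\supset so(1,3)\oplus\mathfrak g_2 , \tag{5.1}$$

$$\mathfrak h\supset(so(3)\oplus su(3))\ltimes(e_-\wedge\mathbb R^9). \tag{5.2}$$

If the limit is $AdS_4\times S^7$, section 4 and the preceding paragraph give (5.1).

If the limit is the wave, we may assume that $so(3)\oplus su(3)\subset\mathfrak h$. Under this algebra, $\mathfrak h$ and $\bar{\mathfrak h}$ contain the same irreducible modules with the same multiplicities. Also, $\bar{\mathfrak h}$ lies between the algebra in (5.2) and the full isotropy algebra of the wave. Consequently $\mathfrak h$ has no component in $\mathbb R^3\wedge\mathbb R^6$, and it contains $u\wedge\mathbb R^3$ for some $u=e_-+\varepsilon e_+$ with $\operatorname{val}\varepsilon>0$. Put $w=e_--\varepsilon e_+$. Then $w\cdot u=0$ and $w^2=-u^2$.

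Write $so(6)=u(3)\oplus\mathfrak m$, and let $\mathfrak n$ be the part of $\mathfrak h$ isotypic to $\mathbb R^6$. For $Y\in\mathfrak n$ and $x\in\mathbb R^3$, the bracket $[Y,u\wedge x]=(Yu)\wedge x$ lies in $\mathfrak h\cap(\mathbb R^6\wedge\mathbb R^3)=0$. Hence $\mathfrak n\subset(w\wedge\mathbb R^6)\oplus\mathfrak m$.

If $\dim\mathfrak n=12$, then $\mathfrak h$ contains $\mathfrak m$ and therefore $so(6)$. Otherwise $\bar{\mathfrak n}=e_-\wedge\mathbb R^6$, and equivariance gives

$$\mathfrak n=\{w\wedge x+i_x\sigma:\ x\in\mathbb R^6\},\qquad \sigma=\operatorname{Re}(z\Omega),\quad z\in\mathbb P[i]. \tag{5.3}$$

Here $\Omega$ is the invariant $(3,0)$-form. We normalize it so that $su(3)\oplus\mathfrak n$ is the standard $\mathfrak g_2$ when $z=1$ and $w$ is a unit spacelike vector.

Since $[\mathfrak m,\mathfrak m]\subset u(3)$, the $\mathbb R^6$-isotypic part of the commutator of two elements (5.3) is

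$$c_1\,w^2(x\wedge y)_{\mathfrak m}+c_2\,w\wedge\sigma(x,y,\cdot),$$

with nonzero numerical constants $c_1,c_2$. The contraction $i_{\sigma(x,y,\cdot)}\sigma$ is a fixed nonzero multiple of $|z|^2(x\wedge y)_{\mathfrak m}$. Thus the expression belongs to $\mathfrak n$ precisely when $w^2$ is a fixed multiple of $|z|^2$. The example of $\mathfrak g_2$ determines the multiple:

$$w^2=|z|^2 . \tag{5.4}$$

If $z=0$, then $u=w=e_-$ and (5.2) holds, with no further change of frame. If $z\neq0$, then $w$ is spacelike and $u$ is timelike. A boost aligning the frame with $u$ and $w$, followed by a rotation removing the phase of $z$, gives (5.1). This proves the claim. The boost need not be integral, a point that is addressed next.

### 5.3 The $G_2$ case

Assume (5.1), and write $V=\mathbb R^{1,3}\oplus\mathbb R^7$. The complement of $so(1,3)\oplus\mathfrak g_2$ in $so(V)$ is the sum of irreducible modules of dimensions 7 and 28. Since $\dim\mathfrak h=\dim\bar{\mathfrak h}\le27$, either $so(7)\subset\mathfrak h$, and we are done, or (5.1) is an equality.

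In the latter case, choose $X$ equivariant, which is possible by complete reducibility. Let $\varphi$ be the $G_2$ three-form and $\psi=*_7\varphi$. Invariance gives

$$F=a\,\mathrm{vol}_4+b\,\psi,\qquad X=c\,X^0 , \tag{5.5}$$

where $X^0$ is the corresponding map for the unit sphere $Spin(7)/G_2$. It also gives constant sectional curvatures $\kappa_1,\kappa_2$ on the two factors and $\kappa_3$ on mixed planes.

The mixed brackets (3.1) force $\kappa_3=0$. The $so(7)/\mathfrak g_2$ component of the internal brackets makes $\kappa_2$ a fixed multiple of $c^2$, and the unit sphere shows that $\kappa_2=c^2$. In the same way, the relation $d\varphi=\pm4\psi$ on the unit sphere gives $d\varphi=\pm4c\,\psi$.

Up to numerical factors, $\kappa_1,\kappa_2,ia$ and $b$ are eigenvalues of $R$ and $F$ acting on $\Lambda^2V$. These operators were integral before the boost, so their eigenvalues are integral. Hence $c$ is integral too, and the data form a model in the new frame.

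Apply section 3.2 to this model. Its limit is curved and maximally supersymmetric, so $\bar F$ is nonzero and decomposable. Thus $\bar b=0$ and $\bar a\ne0$. The internal Einstein equation (2.1) reads $6\bar c^2=\bar a^2/6$, that is,

$$|\bar a|=6|\bar c|\neq0 . \tag{5.6}$$

Now consider the corrected Maxwell equation. The only invariant eight-form is $\mathrm{vol}_4\wedge\psi$, and at each order in $\ell$ its coefficient is a polynomial in $a,b,c,\kappa_1$. For $b=0$ the jet is invariant under $so(1,3)\oplus so(7)$, which preserves no eight-form. Each polynomial is therefore divisible by $b$, and the equation takes the form

$$b\,\big(a\pm4c+O(\ell)\big)=0 . \tag{5.7}$$

By (5.6), the second factor has a nonzero limit. (The same mismatch between 4 and 6 separates the Englert and Freund–Rubin solutions [26].) So $b=0$ to all orders. The jet is then $so(7)$-invariant, and $\mathcal R=0$.

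### 5.4 The plane wave case

Assume (5.2). In an irreducible $so(V)$-module, the vectors annihilated by $e_-\wedge\mathbb R^9$ are those of highest boost weight. Hence

$$F=e_-\wedge\Theta,\qquad \Theta=a\,\mathrm{vol}_3+\operatorname{Re}(b\,\Omega), \tag{5.8}$$

with $a$ real and $b$ complex. For the same reason, $R$ is a constant curvature tensor plus $\sum Z_{ij}(e_-\wedge e_i)\otimes(e_-\wedge e_j)$, with $Z$ a symmetric matrix on $\mathbb R^9$. Invariance under $so(3)\oplus su(3)$ makes $Z$ scalar on each of $\mathbb R^3$ and $\mathbb R^6$. So $R$ is $so(6)$-invariant.

Averaging over $SO(3)\times SU(3)$, we may take $X$ equivariant and still integral. Then $X_{e_+}=fJ+f'H$, where $J$ generates the centre of $u(3)$ and $H=e_+\wedge e_-$. Apply (3.2) with $A\in e_-\wedge\mathbb R^9$, first to $v=e_+$ and then to $v\in\mathbb R^9$. This shows that $X_v\in\mathfrak h$ for $v\perp e_-$. We may therefore set

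$$X_v=(e_-\cdot v)(fJ+f'H). \tag{5.9}$$

By (M2), the jet is polynomial in these integral parameters and is $so(6)$-invariant when $b=0$. A rotation generated by $J$ acts on it only by changing the phase of $b$. We must show that $b=0$.

Let $\Pi$ project $S$ onto its eight $su(3)$ singlets, and let $T=\ker\Pi$, of dimension 24. The four-dimensional $su(3)$-module $S/S'$ is trivial, so $T\subset S'$ and $\mathcal R$ annihilates $T$. Since $J$ preserves $T$, the $J$-invariant part $\mathcal R^{0}$ of $\mathcal R$ also annihilates $T$. This part has the form

$$\mathcal R^{0}=\mathcal R|_{b=0}+|b|^2\big(\rho+O(\ell)\big), \tag{5.10}$$

where $\rho$ is a constant tensor coming from the classical term $[\beta,\beta]$.

To compute $\rho$, let $\Gamma_\pm$ denote Clifford multiplication by $e_\pm$, and let $i$ run over $\mathbb R^6$. Equation (2.2) gives

$$\beta_i=\tfrac1{24}\Gamma_-(3\Theta\Gamma_i+\Gamma_i\Theta),\qquad \beta_+=-\tfrac1{24}(3\Gamma_-\Gamma_++\Gamma_+\Gamma_-)\Theta,$$

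and so

$$[\beta_+,\beta_i]=\tfrac1{288}\Gamma_-\big(9\Theta^2\Gamma_i+6\Theta\Gamma_i\Theta+\Gamma_i\Theta^2\big). \tag{5.11}$$

Realize the $\Gamma_i$ by three fermionic oscillators $a_k$. The singlets are the empty and filled states, and $\Omega$ acts as a multiple of $a_1a_2a_3$. Thus $\operatorname{Re}(b\Omega)$ annihilates $T$, and its square is a nonzero multiple of $|b|^2\Pi$. Moreover, $\sum_i\Gamma_i\Pi\Gamma_i=2\sum_k(a_k\Pi a_k^\dagger+a_k^\dagger\Pi a_k)$. For $\chi\in T$ it follows that

$$\rho(e_+,e_i)\chi=\gamma\,\Gamma_-\Pi\Gamma_i\chi,\qquad \sum_i\Gamma_i\Pi\Gamma_i\chi=2\chi , \tag{5.12}$$

with a constant $\gamma\ne0$.

The first term of (5.10) contains unknown corrections, but it is $so(6)$-invariant. Since $\mathbf6\otimes\mathbf4=\mathbf4^*\oplus\mathbf{20}$, its components are $\mathcal R|_{b=0}(e_+,e_i)=\Gamma_iM$, with $M$ commuting with $so(6)$. In particular $M$ preserves $T$. By (5.12), this term drops out of the contraction

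$$0=\sum_i\Gamma_i(1-3\Pi)\,\mathcal R^{0}(e_+,e_i)\chi=|b|^2\big(4\gamma\,\Gamma_-\chi+O(\ell)\big),\qquad\chi\in T . \tag{5.13}$$

As $\dim\ker\Gamma_-=16<\dim T$, we may choose a constant $\chi$ with $\Gamma_-\chi\ne0$. Hence $b=0$, the jet is $so(6)$-invariant, and $\mathcal R=0$.

This completes the proof of the main result. On a simply connected manifold, the flat connection (2.5) integrates order by order to give 32 Killing spinors.

### 5.5 Exact plane waves

Suppose that $\Delta_1=0$, as in M Theory. A standard boost weight argument then shows that symmetric plane waves with parallel flux receive no corrections. On these backgrounds $\nabla R=\nabla F=0$, and the boost weights of $F$ and $R$ equal their weights. Hence $E_n$ and $B_n$ have boost weights $n+2$ and $n+1$. They take values in modules with boost weights at most two. So $E_n=0$ for $n\ge1$, and $B_n=0$ for $n\ge2$.

The wave of [12] therefore keeps exactly 26 Killing spinors. The submaximal number $N_\ell$ for simply connected perturbative solutions obeys

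$$26\le N_\ell\le N_{\rm cl}. \tag{5.14}$$

## 6 The Type II theories

We consider massless IIA and IIB supergravity, with globally defined fields and $\ell^2=\alpha'$. The definitions of section 2 change as follows.

- $F$ denotes all the form field strengths. They and the gradients of the scalars have weight one, and coefficients may be smooth functions of the scalars.
- Killing spinors also obey a dilatino equation $\mathcal A\epsilon=0$, whose coefficient of $\ell^n$ is covariant of weight $n+1$.
- In (2.4), $K$ also preserves the scalars.
- In Type IIB, the corrected self-duality condition is solved recursively for the anti-self-dual part of the five-form. Only the self-dual part then enters the jet.

Property (C1) holds in both theories [18]. For $N>16$ it makes the scalars constant, so the coefficient functions become integral constants, unaffected by (3.3). Section 3 then applies with $\mathcal AS'=0$ added to (M3). In the limit, homogeneity propagates this condition from the base point. If $R=F=0$ everywhere, the argument of section 5.1 again gives $N=32$, because modules of the even Clifford algebra have dimension divisible by 16.

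### 6.1 Type IIA

Let $N\ge30$, and suppose that $(R,F)\ne0$ at some point. The limit of section 3.2 lifts locally to a $D=11$ solution, which is maximally supersymmetric by [9]. The IIA Killing spinors are those annihilated by $\mathcal L_\xi$, where $\xi$ generates the reduction. They form a closed subspace of dimension at least 30.

If the lift is curved, this subspace is all of $S$, by section 4. If the lift is flat, $\xi$ acts through an element of $so(V)$, which vanishes by (C1). In both cases the IIA limit is maximally supersymmetric. It is then flat and has no flux [23], contradicting $(\bar R,\bar F)\ne0$. Thus $R=F=0$ everywhere, and $N=32$.

### 6.2 Type IIB

Let $N\ge29$, and take a point where $(R,F)\ne0$. By [10, 23], the limit is $AdS_5\times S^5$ or the maximally supersymmetric wave. The subspace $\bar S'$ is closed and has codimension at most 3.

In $psu(2,2|4)$, a nonzero element $(Y_1,Y_2)\in su(2,2)\oplus su(4)$ has complex rank at least 4 on $\mathbb C^4\otimes\mathbb C^4$, as is seen by diagonalizing $Y_2$. Its real rank is at least 8. By (4.1), $[\bar S',\bar S']$ is the whole even part, and $N=32$.

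The superalgebra of the wave [25] again has an ideal $\mathfrak z\oplus q$, now with $\dim\mathfrak z=17$. The quotient consists of two copies of $su(2|2)$ with a common centre. The isotropy algebra is $(so(4)\oplus so(4)')\ltimes(e_-\wedge\mathbb R^8)$. Under $su(2)_L\oplus su(2)_R\oplus su(2)'_L\oplus su(2)'_R$, the supercharges form the complex modules

$$Q_1=(\mathbf2,\mathbf1;\mathbf2,\mathbf1),\qquad Q_2=(\mathbf1,\mathbf2;\mathbf1,\mathbf2),\qquad q=(\mathbf2,\mathbf1;\mathbf1,\mathbf2)\oplus(\mathbf1,\mathbf2;\mathbf2,\mathbf1). \tag{6.1}$$

Define $Q',q'$ and $\mathfrak l$ from $\bar S'$ as in section 4.2. The analogue of (4.3) has eigenvalues $h\pm\alpha_k\pm\alpha'_k$ on $Q_k$, with $\alpha_k,\alpha'_k\ge0$. At most one of the eight is positive, and at most one negative. Hence $h=0$, one block vanishes, and $\alpha_k=\alpha_k'$ in the other. The annihilator of $\mathfrak l$ is a linear space, so it lies in a single block, say the first. Then $su(2)_R\oplus su(2)'_R\subset\mathfrak l$. Its real irreducible submodules in $q$ and $Q_2$ have dimension 4, so $q\oplus Q_2\subset\bar S'$.

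If the annihilator is zero, then $N=32$. Otherwise it has dimension at most 3, since $\alpha_1=\alpha_1'$. So $\mathfrak l\cap(su(2)_L\oplus su(2)'_L)$ has dimension at least 3 and contains neither factor. It is therefore a diagonal subalgebra $su(2)_d$. Under it, $Q_1$ consists of two real singlets and two real triplets. The forms (4.3) become $\operatorname{tr}L[x,x^\dagger]$, which do not vanish on the sum of the triplets. Thus $Q'$ misses a triplet, and $N=29$. This proves that $N\ge30$ implies $N=32$.

Finally, let $N=29$. The space $[Q_2,q]$ is invariant under $so(4)\oplus so(4)'$ and the light-cone Hamiltonian. Under these, $\mathfrak z/\text{centre}$ is the sum of two inequivalent irreducible modules. The projection of $[Q_2,q]$ to each is nonzero, because transverse Clifford multiplication is invertible. Hence $\mathfrak z\subset[\bar S',\bar S']$, and $\bar{\mathfrak h}$ contains $\mathfrak s\ltimes(e_-\wedge\mathbb R^8)$, where $\mathfrak s=su(2)_d\oplus su(2)_R\oplus su(2)'_R$.

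As in section 5.2, we may assume that $\mathfrak h$ contains $\mathfrak s$, $u\wedge\mathbb R^4$ and $u'\wedge\mathbb R^{4\prime}$, with $u,u'\in\mathbb R^{1,1}$ tending to $e_-$. If $u$ or $u'$ were not null, commutators would generate one of the two $so(4)$ algebras. Then $N$ would be divisible by 4, which it is not. So $e_-\wedge\mathbb R^8\subset\mathfrak h$.

We now argue as at the start of section 5.4. The three-forms vanish, since $\mathfrak s$ preserves no two-form on $\mathbb R^8$. For the same reason, $X_v=(e_-\cdot v)f'H$. The tensor $R$ is $so(4)\oplus so(4)'$-invariant.

The self-dual five-form is $e_-\wedge\Phi$. Clifford multiplication identifies $\Phi$ with a traceless symmetric matrix on the real $so(8)$ half-spinor module underlying $q$. By (6.1), this module is the sum of two $so(4)\oplus so(4)'$-modules that remain irreducible and inequivalent under $\mathfrak s$. So $\Phi$ is scalar on each of them, and it too is $so(4)\oplus so(4)'$-invariant.

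The whole jet therefore has this invariance. The common kernel of $\mathcal R$ and $\mathcal A$ has dimension at least 29 and divisible by 4. Hence $\mathcal R=\mathcal A=0$, and the solution is locally maximally supersymmetric.

The bound is sharp. When $\Delta_1=0$, the argument of section 5.5 shows that the wave of [11] keeps exactly 28 Killing spinors. Its dilatino equation is also uncorrected, because maps between spinors have boost weight at most one.

## 7 Conclusions and outlook

We have shown that local higher derivative corrections do not produce perturbative solutions describing one BPS preon, or a composite of two, in $D=11$ or in the Type II theories. This answers in the negative, for bosonic solutions, the question raised in [1, 7, 14]. More generally, the corrected submaximal number is at most the classical one in $D=11$, and equals 28 in Type IIB string theory. Only covariance, dimensional analysis and the closure property (2.4) were required of the corrections.

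We have not determined $N_{\rm cl}$, but any improvement of the upper bound in (1.1) now extends to all orders. Our argument does not cover backgrounds that have no expansion in $\ell$, non-local terms in the effective action, or explicit brane sources. Nor does it conflict with the preonic solutions of Chern–Simons supergravity [1, 5], whose equations are not of the form (2.3).
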